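\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ind}{Ind}

\title[Gamma factors and a reciprocity formula]{Gamma factors for $\mathrm{U}_{2\ell}\times\mathrm{Res}_{E/F}\GL_n$ and a reciprocity formula for Rankin--Selberg integrals}
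\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11S40; Secondary: 11F70}

\begin{document}

\begin{abstract}
We give a simpler proof of Morimoto's theorem on the fundamental properties of the Rankin--Selberg gamma factors of $\mathrm{U}_{2\ell}\times\mathrm{Res}_{E/F}\GL_n$ over a local field of characteristic zero. It rests on one reciprocity formula between zeta integrals, valid for all $\ell$ and $n$ and for split and non-split $E$. A density argument then identifies these gamma factors with Shahidi's, and multiplicativity follows.
\end{abstract}

\maketitle

\section{Introduction}

Fix a local field $F$ of characteristic zero and a quadratic \'etale $F$-algebra $E$. Take irreducible generic representations $\pi$ of the quasi-split group $\mathrm{U}_{2\ell}(F)$ and $\tau$ of $\GL_n(E)$. Ben-Artzi and Soudry \cite{BAS09,BAS16} attach to this pair zeta integrals $\cL(W,f_s,\phi)$. Here $W$ is a Whittaker function of $\pi$, $f_s$ is a section of the representation of $\mathrm{U}_{2n}(F)$ induced from $\tau|\det|^{s-1/2}$, and $\phi$ lies in a Weil representation, which depends on characters $\psi$ of $E$ and $\Upsilon$ of $E^\times$. With $M^*(\tau,s)$ the normalized intertwining operator, the gamma factors are defined by
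\begin{gather*}
\cL(W,M^*(\tau,s)f_s,\phi)=\gamma(s,\pi\times\tau,\Upsilon,\psi)\,\cL(W,f_s,\phi),\\
\Gamma(s,\pi\times\tau,\Upsilon,\psi)=\omega_\pi(-1)^n\omega_\tau(-1)^\ell\,\gamma(s,\pi\times\tau,\Upsilon,\psi).
\end{gather*}
Our purpose is to reprove the following result. The properties are listed in Theorem~\ref{main}.

\begin{theorem}[Morimoto \cite{Mo}]
The factors $\Gamma(s,\pi\times\tau,\Upsilon,\psi)$ are multiplicative, have the other fundamental properties of gamma factors, and are characterized by them. They are equal to Shahidi's factors $\gamma^{\Sh}(s,\pi\times\tau\Upsilon^{-1},\psi)$.
\end{theorem}

Theorems of this kind are due to Soudry \cite{So95,So00} and Kaplan \cite{Ka} for orthogonal, symplectic and metaplectic groups, and to Cheng--Wang \cite{CW} for odd unitary groups. As in those works, the bulk of \cite{Mo} is a direct proof of multiplicativity in $\pi$ and in $\tau$. It consists of eight computations, according to the relative sizes of the blocks, and it needs a multiplicity one theorem for reducible representations. The computations are carried out formally and for split $E$, with references to the earlier papers for convergence and for the non-split case. The comparison with $\gamma^{\Sh}$ is deduced afterwards, using global descent when $E$ is split.

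We prove the comparison first. If $\pi$ is induced from the Siegel parabolic subgroup, it is a representation of the same kind as the one containing $f_s$, and the two can exchange roles. Proposition~\ref{recip} says that the exchange multiplies the zeta integral by one gamma factor of $\GL_\ell\times\GL_n$. After the exchange, $f_s$ enters only through its Jacquet integral, which $M^*(\tau,s)$ preserves by definition. This computes $\Gamma$ for such $\pi$, and hence for all $\pi$ when $F$ is archimedean. The global functional equation then gives $\Gamma=\gamma^{\Sh}$ on a Zariski dense subset of every generic Bernstein component, and rationality gives it everywhere.

Thus one computation replaces eight. We treat split and non-split $E$ together, prove all convergence statements, and use neither the appendix of \cite{Mo} nor descent. In exchange, our proof of multiplicativity is not local, and Shahidi's theory, which \cite{Mo} needs for the comparison, enters earlier. No result of \cite{Mo} is used.

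Several of the ideas are borrowed. The exchange of roles goes back to Soudry \cite[\S6]{So95}. Versions of it occur in \cite[\S9]{Ka} and in the cases $r=\ell$ of \cite[\S4.2]{Mo}, and Proposition~\ref{recip} is a symmetric form of these. Beuzart-Plessis \cite{BP} derived the local functional equation of the Asai integrals from the global one by a density argument; see also \cite{Ra}. Our globalization lemma is a variant of \cite[Proposition~5.1]{Sh90}; compare Moy--Mui\'c \cite{MM}. Continuation by Bochner's tube theorem is familiar from multiple Dirichlet series \cite{DGH}. For gamma factors in algebraic families, see \cite{GK} and the references there.

Section~\ref{s:not} contains the definitions and the results that we quote. Section~\ref{s:main} states the main theorem and reduces it to the comparison. Section~\ref{s:siegel} proves the comparison in the Siegel case, and Section~\ref{s:general} proves it in general.

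\section{Notation}\label{s:not}

\subsection{Groups and elements}
Write $x\mapsto\bar x$ for the involution of $E$ and put $|x|=|x\bar x|_F$. Let $\psi(x)=\psi_F(x+\bar x)$, where $\psi_F$ is a non-trivial character of $F$. Additive measures are self-dual. Let $\Upsilon$ be a character of $E^\times$ extending the quadratic character $\omega_{E/F}$, and put $\epsilon=\omega_{E/F}(-1)$. All formulas are also to be read for $E=F\times F$, where $\Upsilon=\mu\otimes\mu^{-1}$.

Let $w_j$ be the antidiagonal permutation matrix of size $j$, and put $h^*=w_j\,{}^t\bar h^{-1}w_j$ for $h\in\GL_j(E)$. Let $G_j\subset\GL_{2j}(E)$ be the unitary group of $\left(\begin{smallmatrix}&w_j\\-w_j&\end{smallmatrix}\right)$. For split $E$, the first projection identifies it with $\GL_{2j}(F)$. We use the elements
\[
m(h)=\begin{pmatrix}h&\\&h^*\end{pmatrix},\qquad
u(X)=\begin{pmatrix}I_j&X\\&I_j\end{pmatrix},\qquad
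\eta_j=\begin{pmatrix}&I_j\\-I_j&\end{pmatrix},
\]
with $Xw_j$ Hermitian. The $u(X)$ form a group $U_j$. Conjugation by $m(h)$ on $U_j$ has modulus $|\det h|^j$, and $\eta_jm(h)=m(h^*)\eta_j$. Let $Z_j\subset\GL_j(E)$ be the upper unipotent group and $N_j=m(Z_j)U_j$. Their generic characters are
\[
\psi(z)=\psi\Big(\sum z_{i,i+1}\Big),\qquad \theta(m(z)u)=\psi(z)^{-1}\psi_F(u_{j,j+1}).
\]
Let $K_j$ be the intersection of $G_j$ with the standard maximal compact subgroup of $\GL_{2j}(E)$.

For a matrix $x$ over $E$, let $\|x\|$ be the maximum of $1$ and the absolute values of its entries (of both components, if $E$ is split). Put $\langle g\rangle=\|g\|\,\|g^{-1}\|$. In an Iwasawa decomposition $g=zd\kappa\in\GL_j(E)$ or $g=u\,m(zd)\kappa\in G_j$, we call $d=\diag(d_1,\dots,d_j)$ the diagonal part of $g$. Let $\Delta(g)$ be the maximum of $1$, the $\|d_i/d_{i+1}\|$ and, for $g\in G_j$ only, $\|d_j\bar d_j\|$. Put
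\[
\Xi_{A,R}(g)=\langle d\rangle^A\Delta(g)^{-R},\qquad H(g)=|\det d|.
\]
We write $c$ for positive exponents that depend only on the sizes of the matrices. In a general linear group, the product of the last $i$ entries of the diagonal part has the size of the largest maximal minor of the last $i$ rows (componentwise, if $E$ is split). Hence
\begin{equation}\label{iwa}
\begin{gathered}
g\mapsto gg'\text{ multiplies the diagonal part by some $d'$ with }\langle d'\rangle\ll\langle g'\rangle^c,\\
H(\eta_ju)\ll\|u\|^{-1}\qquad(u\in U_j).
\end{gathered}
\end{equation}

\subsection{Representations}
Archimedean representations are smooth Fr\'echet representations of moderate growth. Generic means $\theta$-generic for $G_j$ and $\psi$-generic for $\GL_j(E)$. We write $\cW(\pi)$ and $\cW(\tau,\psi)$ for Whittaker models, $\omega_\pi$ and $\omega_\tau$ for central characters, $\tau\chi$ for $\tau\otimes(\chi\circ\det)$, and $\tau^*(h)=\tau(h^*)$. Note that $\tau^*\simeq\bar\tau^\vee$ and $\Upsilon^*=\Upsilon$.

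For an irreducible generic representation $\tau$ of $\GL_j(E)$, let $V(\tau,s)$ be the space of smooth maps $g\mapsto f(g,\cdot)$ from $G_j$ to $\cW(\tau,\psi)$ such that
\[
f(u\,m(h)g,h')=|\det h|^{s+(j-1)/2}f(g,h'h)\qquad(u\in U_j).
\]
We abbreviate $f(g,I_j)$ to $f(g)$. A section $f_s\in V(\tau,s)$ is \emph{holomorphic} if $f_s|_{K_j}$ is entire in $s$ (and of fixed level, if $F$ is non-archimedean). It is \emph{flat} if $f_s|_{K_j}$ is constant. Its Jacquet integral
\[
W_{f_s}(g)=\int_{U_j}f_s(\eta_jug)\,\theta(u)^{-1}\,du
\]
is a $\theta$-Whittaker function. The operator $M^*(\tau,s):V(\tau,s)\to V(\tau^*,1-s)$ is the multiple of the standard intertwining operator $M(\tau,s)$ for which
\begin{equation}\label{norm}
W_{M^*(\tau,s)f_s}=W_{f_s}.
\end{equation}
(The normalization in \cite{Mo} is this identity evaluated at a diagonal matrix of signs.) We use three standard facts.

\begin{itemize}
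\item[(W1)] On a representation parabolically induced from an irreducible generic one, the Jacquet integral converges absolutely in a cone of unramified twists and extends to an entire function of the twist. For non-archimedean $F$ it is polynomial on flat sections. The induced representation has a unique generic subquotient, and every Whittaker function of that subquotient is a Jacquet integral \cite{CS,Sh81}, \cite[Chapter~15]{Wal}.

\item[(W2)] The Whittaker functions of an irreducible generic representation are $\ll\Xi_{A,R}$ for some $A$ and every $R$, uniformly on compact sets of vectors. For a holomorphic section, $W_{f_s}\ll\Xi_{A,R}$ for every $R$, locally uniformly in $s$, and one $A$ serves for a whole vertical strip \cite[\S2.6]{BP}.

\item[(W3)] For a holomorphic section $f_s$ there is an entire function $\delta\not\equiv0$ such that $\delta(s)M^*(\tau,s)f_s$ is holomorphic \cite{Sh81}, \cite[Chapter~10]{Wal}. For non-archimedean $F$, standard intertwining operators are rational in the unramified twist \cite[IV.1.1]{Wa}.
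\end{itemize}

By (W2) there is an $A$, depending only on $\tau$, such that for every $R$
\begin{equation}\label{maj}
f_s(g)\ll H(g)^{\re s}\,\Xi_{A,R}(d),
\end{equation}
locally uniformly in $s$. Here $d\in\GL_j(E)$ is the diagonal part of $g$.

\subsection{Local zeta integrals}
Put $a=\min(\ell,n)$, $b=\max(\ell,n)$ and $k=b-a$. Embed $G_a$ in $G_b$ as the central block. Let $\mathcal U\subset G_b$ be the standard unipotent radical with Levi subgroup $\GL_k(E)\times G_a$, and put $U'=\mathcal U\cap U_b$, so that $U_b=U'\times U_a$. For $k>0$, taking the central block of size $2a+2$ maps $\mathcal U$ onto a Heisenberg group. We write its elements as $(x,y;t)$ with $x,y\in E^a$ and $t\in F$.

Let $\omega$ be the Weil representation $\omega_{\psi^{-1},\Upsilon^{-1}}$ on $\mathcal S(E^a)$, pulled back to $G_a\mathcal U$. It satisfies
\begin{align*}
\omega(m(h))\phi(\xi)&=\Upsilon^{-1}(\det h)|\det h|^{1/2}\phi(\xi h)&&(h\in\GL_a(E)),\\
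\omega(x,0;0)\phi(\xi)&=\phi(\xi+x),\\
\omega(u(X))\phi(\xi)&=\psi_F^{-1}\big(\tilde\xi Xw_b\,{}^t\bar{\tilde\xi}\big)\phi(\xi)&&(u(X)\in U_b),
\end{align*}
where $\tilde\xi=(0,\dots,0,1,\xi)\in E^b$ if $k>0$, and $\tilde\xi=\xi$ if $k=0$. Moreover $\omega(\eta_a)\phi$ is a fixed non-zero multiple of
\[
\hat\phi(y)=\int_{E^a}\phi(\xi)\,\psi^{-1}(yw_a\,{}^t\bar\xi)\,d\xi .
\]
Let $e=(0,\dots,0,1)\in E^a$. For $h\in\GL_a(E)$ and $x\in M_{k\times a}(E)$ put
\[
p=p(h,x)=\begin{pmatrix}0&h\\I_k&x\end{pmatrix},\qquad
\xi=\xi(h,x)=\text{the last row of }\begin{pmatrix}h\\x\end{pmatrix}.
\]
The last row of $p$ is $\tilde\xi$, so
\begin{equation}\label{key}
\theta\big(m(p)\,u\,m(p)^{-1}\big)^{-1}\phi(\xi)=\omega(u)\phi(\xi)\qquad(u\in U_b).
\end{equation}

Let $W$ be a $\theta$-Whittaker function on $G_\ell$, let $f_s\in V(\tau,s)$ be a section on $G_n$, and let $\phi\in\mathcal S(E^a)$. For $\ell\le n$ the zeta integral is
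\begin{equation}\label{L1}
\cL(W,f_s,\phi)=\int_{N_a\backslash G_a}W(g)\int_{U'}f_s(\eta_bu\eta_a^{-1}g)\,\omega(\eta_au\eta_a^{-1}g)\phi(e)\,du\,dg .
\end{equation}
The inner integral transforms by $\theta^{-1}$ under $N_a$. For $\ell\ge n$ the zeta integral is
\[
\cL(W,f_s,\phi)=\int_{N_a\backslash G_a}\int_{M_{k\times a}(E)}W\big(m(p(I_a,x))g\big)f_s(g)\,\omega(g)\phi(\xi(I_a,x))\,dx\,dg .
\]
Writing $g=m(h)\kappa$ and replacing $xh$ by $x$, we turn the latter into
\begin{multline}\label{L2}
\int_{K_a}\int_{Z_a\backslash\GL_a(E)}\int_{M_{k\times a}(E)}W(m(p)\kappa)\,f_s(\kappa,h)\,\omega(\kappa)\phi(\xi)\\
\times\Upsilon^{-1}(\det h)\,|\det h|^{s-k-a/2}\,dx\,dh\,d\kappa .
\end{multline}
These are the integrals of \cite[\S2.3]{Mo}. Indeed, the element $\beta_{\ell,n}$ there is $\eta_b\eta_a^{-1}$, and the unipotent integration for $\ell<n$ is over $\eta_aU'\eta_a^{-1}$. For $\ell>n$ we have replaced $W$ by a fixed right translate.

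We quote the following from \cite{BAS09,BAS16} and \cite{GRS}, for irreducible generic representations.

\begin{itemize}
\item[(Z1)] The integrals $\cL(W,f_s,\phi)$ do not all vanish. If $F$ is non-archimedean with residue field of order $q$ and $f_s$ is flat, they are rational in $q^{-s}$.

\item[(Z2)] Let $\bE/\bF$ be a quadratic extension of number fields, with global characters $\psi$ and $\Upsilon$. Let $\Pi$ and $\Sigma$ be globally generic cuspidal representations of $G_\ell(\mathbb A_\bF)$ and $\GL_n(\mathbb A_\bE)$. The Fourier--Jacobi period of a form in $\Pi$ against the Eisenstein series $\mathcal E(f_s)$ induced from $\Sigma$ is meromorphic in $s$. For factorizable data and $\re s\gg0$ it equals $\prod_v\cL(W_v,f_{s,v},\phi_v)$. For normalized spherical data, almost all the factors are $L(s,\Pi_v\times\Sigma_v\Upsilon_v^{-1})/L(2s,\Sigma_v,\mathrm{As})$.
\end{itemize}

\subsection{Gamma factors for general linear groups}\label{s:GL}
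Let $\rho$ and $\tau$ be irreducible generic representations of $\GL_a(E)$ and $\GL_b(E)$. Write $L(z,\rho\times\tau)$ and $\gamma(z,\rho\times\tau,\psi)$ for the factors of \cite{JPSS,Ja}, multiplied over the two components if $E$ is split. Then
\begin{equation}\label{inv}
\gamma(z,\rho\times\tau,\psi)\,\gamma(1-z,\rho^*\times\tau^*,\psi)=\omega_\rho(-1)^b\omega_\tau(-1)^a .
\end{equation}
For $v\in\cW(\rho,\psi^{-1})$, $v'\in\cW(\tau,\psi)$ and $\Phi\in\mathcal S(E^a)$ put
\begin{align*}
B_z(v,v',\Phi)&=\int_{Z_a\backslash\GL_a(E)}v(h)\,v'(\diag(h,I_k))\,\hat\Phi(eh)\,|\det h|^{z-k/2}\,dh,\\
B'_z(v,v',\Phi)&=\int_{Z_a\backslash\GL_a(E)}\int_{M_{k\times a}(E)}v(h^*)\,v'(p^*)\,\Phi(\xi)\,|\det h|^{1-z-k/2}\,dx\,dh .
\end{align*}
By \cite[Theorem~2.7]{JPSS} and \cite[Theorems~2.1, 2.3]{Ja}, $B_z/L(z,\rho\times\tau)$ is an entire family of continuous trilinear forms, $B_z$ is bounded in vertical strips away from the poles of $L(z,\rho\times\tau)$, and
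\begin{equation}\label{jpss}
B'_z=\omega_\rho(-1)^{b-1}\gamma(z,\rho\times\tau,\psi)\,B_z .
\end{equation}

Here is the translation from the usual statement. Substitute $(h,x)\mapsto(\bar hw_a,\bar xw_a)$ in the usual dual integral. For $k=0$ this gives \eqref{jpss}, by Fourier inversion. For $k>0$ it gives \eqref{jpss} without $\Phi$ and $\hat\Phi$, and with the last row of $x$ equal to $0$. Apply that identity to $\int\Phi(y)\,v'(\,\cdot\,n_y^*)\,dy$ in place of $v'$, where $n_y=\left(\begin{smallmatrix}I_k&x_y\\&I_a\end{smallmatrix}\right)$ and $x_y$ has last row $y$ and all other rows zero. On the left this restores the last row, because $p(h,x)n_y=p(h,x+x_y)$. On the right it inserts $\hat\Phi(eh)$, because
\[
v'(\diag(h,I_k)n_y^*)=\psi^{-1}(ehw_a\,{}^t\bar y)\,v'(\diag(h,I_k)).
\]

\section{Main theorem}\label{s:main}

For split $E$ and $\tau=\tau_1\otimes\tau_2$, an $L$-factor or Artin factor of $\pi\times\tau$ means the product of those of $\pi\times\tau_1$ and $\pi^\vee\times\tau_2$. When $E$ is a field, Artin factors are taken over $F$: they are attached to $\psi_F$ and to the tensor product parameter induced from $E$ to $F$.

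\begin{theorem}\label{main}
For irreducible generic representations $\pi$ of $G_\ell$ and $\tau$ of $\GL_n(E)$, the factor $\Gamma(s,\pi\times\tau,\Upsilon,\psi)$ exists and has the following properties.
\begin{enumerate}
\item \textup{(Unramified twisting)} $\Gamma(s,\pi\times\tau|\det|^{s_0},\Upsilon,\psi)=\Gamma(s+s_0,\pi\times\tau,\Upsilon,\psi)$.

\item \textup{(Multiplicativity)} Suppose that $\pi$ and $\tau$ are quotients of the representations induced from irreducible generic representations $\sigma_1\otimes\dots\otimes\sigma_j\otimes\pi'$ of $\prod\GL_{r_i}(E)\times G_{\ell-r}$ and $\bigotimes\tau^{(i)}$ of $\prod\GL_{n_i}(E)$, where $r=\sum r_i$. Then $\Gamma(s,\pi\times\tau,\Upsilon,\psi)$ equals both $\prod_i\Gamma(s,\pi\times\tau^{(i)},\Upsilon,\psi)$ and
\[
\epsilon^{rn}\,\Gamma(s,\pi'\times\tau,\Upsilon,\psi)\prod_i\gamma(s,\sigma_i\times\tau\Upsilon^{-1},\psi)\,\gamma(s,\sigma_i^*\times\tau\Upsilon^{-1},\psi).
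\]

\item \textup{(Unramified case)} For unramified data,
\[
\Gamma(s,\pi\times\tau,\Upsilon,\psi)=L(1-s,\pi^\vee\times\tau^\vee\Upsilon)\big/L(s,\pi\times\tau\Upsilon^{-1}).
\]

\item \textup{(Functional equation)} $\Gamma(s,\pi\times\tau,\Upsilon,\psi)\,\Gamma(1-s,\pi^\vee\times\tau^\vee,\Upsilon^{-1},\psi^{-1})=1$.

\item \textup{(Dependence on $\psi$)} If $\beta$ is a norm from $E^\times$ and $\psi_\beta(x)=\psi(\beta x)$, then
\[
\Gamma(s,\pi\times\tau,\Upsilon,\psi_\beta)=\omega_\tau(\beta)^{2\ell}|\beta|^{2n\ell(s-1/2)}\,\Gamma(s,\pi\times\tau,\Upsilon,\psi).
\]

\item \textup{(Minimal case)} The factor is $1$ if $\ell=0$.

\item \textup{(Archimedean property)} For archimedean $F$ it is $\gamma^{\mathrm{Artin}}(s,\pi\times\tau\Upsilon^{-1},\psi)$.

\item \textup{(Global property)} In the setting of \textup{(Z2)}, if the data are unramified outside a finite set $S$ of places, then
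\[
L^S(s,\Pi\times\Sigma\Upsilon^{-1})=\prod_{v\in S}\Gamma(s,\Pi_v\times\Sigma_v,\Upsilon_v,\psi_v)\cdot L^S(1-s,\Pi^\vee\times\Sigma^\vee\Upsilon).
\]
\end{enumerate}
No other system of factors has these properties.
\end{theorem}

\begin{remark}
We have corrected the second formula in (2). The arXiv text of \cite{Mo} prints it with $\Upsilon$ for $\Upsilon^{-1}$ and, for split $E$, with eight factors per $\sigma_i$ instead of four. Both changes are forced by (3) and (7). It also omits $\epsilon^{rn}=\lambda(E/F,\psi_F)^{2rn}$, where $\lambda$ is Langlands' constant. This sign is absorbed if the factors of the general linear groups are normalized over $F$ rather than $E$. Corollary~\ref{siegel} derives it directly from the integrals.
\end{remark}

Let $\gamma^{\Sh}(s,\pi\times\tau,\psi)$ be Shahidi's tensor product factor, relative to $F$ and $\psi_F$. We use the following form of \cite[Theorem~3.5 and \S3]{Sh90}, together with \cite{Sh84,Sh85}.

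\begin{itemize}
\item[(Sh)] The factors $\gamma^{\Sh}(s,\pi\times\tau\Upsilon^{-1},\psi)$ satisfy (1)--(8), and (2) holds for generic subquotients. For non-archimedean $F$ they are rational in $q^{-s}$. For split $E$,
\[
\gamma^{\Sh}(s,\pi\times\tau,\psi)=\gamma(s,\pi\times\tau_1,\psi_F)\,\gamma(s,\pi^\vee\times\tau_2,\psi_F).
\]
\end{itemize}

For (5), recall that passing from $\psi$ to $\psi_\beta$ amounts to conjugation by a torus element. This multiplies the local coefficients by a quantity independent of $\pi$, which one reads off from (2) with $r=\ell$.

The existence of $\Gamma$ and properties (1)--(8) therefore follow from the next theorem. Uniqueness is proved in \S\ref{s:unique}.

\begin{theorem}\label{comp}
Let $\pi$ and $\tau$ be irreducible and generic. For all $W\in\cW(\pi)$, holomorphic sections $f_s$ and Schwartz functions $\phi$, the integral $\cL(W,f_s,\phi)$ continues meromorphically, and
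\begin{equation}\label{star}
\cL(W,M^*(\tau,s)f_s,\phi)=\omega_\pi(-1)^n\omega_\tau(-1)^\ell\,\gamma^{\Sh}(s,\pi\times\tau\Upsilon^{-1},\psi)\,\cL(W,f_s,\phi).
\end{equation}
\end{theorem}

For $\ell=0$ the integral is $W_{f_s}(1)$, and \eqref{star} is \eqref{norm}. From now on $\ell,n\ge1$.

\section{Proof of Theorem~\ref{comp} in the Siegel case}\label{s:siegel}

\subsection{Convergence}
One elementary lemma controls all our integrals.

\begin{lemma}\label{est}
Let $h$ run over the diagonal matrices of $\GL_a(E)$. Define $\sH,\sD,\sN$ in either of the following ways.
\begin{itemize}
\item[(i)] For $x\in M_{k\times a}(E)$:
\[
\sH=|\det h|,\qquad\sD=\Delta(p(h,x))\,\|\xi(h,x)\|,\qquad\sN=\langle h\rangle\|x\|.
\]
\item[(ii)] For $k>0$ and $u\in U'$ with image $(0,y;t)$ in the Heisenberg group:
\[
\sH=|\det h|\,H(\eta_bu),\qquad\sD=\Delta(m(h))\,\|eh+y\|,\qquad\sN=\langle h\rangle\|u\|.
\]
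\end{itemize}
Then $\sH\ll\sD^c$ and $\sN\ll(\sD+\sH^{-1})^c$. Consequently $\sN^A\sD^{-R}\sH^T$ is integrable if $T$ is large in terms of $A$, and $R$ is large in terms of $A$ and $T$.
\end{lemma}

\begin{proof}
(i) Let $d$ be the diagonal part of $p$. The last row of $p$ gives $\|d_b\|\ll\sD$. Hence $\|d\|\ll\sD^c$ and $\sH=|\det d|\ll\sD^c$. The entries of $x$ are, up to sign, maximal minors of the last $k$ rows of $p$, so $\|x\|\ll\sD^c$. Since $p=\diag(h,I_k)\,p(I_a,x)$, \eqref{iwa} gives $\|h\|\ll\sD^c$. Finally $\|h^{-1}\|\le\|h\|^c(1+|\det h|^{-1})$.

(ii) We have $|\det h|\ll\Delta(m(h))^c$, and $\sH\ll|\det h|\,\|u\|^{-1}$ by \eqref{iwa}. So $\sH\ll\sD^c$, $\|u\|\ll\sD^c\sH^{-1}$ and $|\det h|^{-1}\ll\sH^{-1}$. Also $\|eh\|\ll\sD\|u\|$, whence $\|h\|\ll\sD^c\|u\|$. We bound $\|h^{-1}\|$ as in (i).

For any $A'$, the two bounds give $\sN^{A'}\sH^T\ll(\sD\sH+1)^{cA'}\sH^{T-cA'}$. For $T\ge cA'$ this is at most a power of $\sD$. A large negative power of $\sN$ is integrable, and the last assertion follows.
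\end{proof}

\begin{corollary}\label{conv}
Suppose that $W\ll\Xi_{A,R}$ for all $R$. Then $\cL(W,f_s,\phi)$ converges absolutely in a right half-plane depending only on $A$, $\tau$ and $\Upsilon$.

If $F$ is non-archimedean and $f_s$ is flat, the integral is a Laurent series in $q^{-s}$. Each coefficient is an integral over a compact set. These sets, and a lower bound for the exponents that occur, depend only on $\phi$ and the level of $W$.
\end{corollary}

\begin{proof}
For $\ell\ge n$ take $h$ diagonal in \eqref{L2}. For $\ell<n$ put $g=m(h)\kappa$ in \eqref{L1}, with $h$ diagonal, and move $m(h)$ to the left. The Schwartz function is then evaluated at $eh+y$. In both cases \eqref{maj} bounds the integrand by $\sN^{A'}\sD^{-R}\sH^{\re s}$ for all $R$, with $A'$ independent of $R$ and $s$. In the non-archimedean case $\sD$ is bounded on the support, and $s$ enters only through $\sH^s$. Now apply Lemma~\ref{est}.
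\end{proof}

\subsection{The reciprocity formula}
A tube is an open subset of $\mathbb C^2$ defined by conditions on the real parts. By Bochner's theorem \cite[Theorem~2.5.10]{Ho}, a holomorphic function on a connected tube extends to its convex hull. We use the following consequence.

\begin{itemize}
\item[(T)] Two holomorphic functions on connected tubes that agree on a non-empty open set have a common extension to the convex hull of the union.
\end{itemize}

To see this, extend each function to the convex hull of its own tube. The two hulls have convex intersection, so the extensions glue, and Bochner's theorem applies again.

\begin{proposition}\label{recip}
Let $a\le b$, and let $\sigma$ and $\tau$ be irreducible generic representations of $\GL_a(E)$ and $\GL_b(E)$. For holomorphic sections $\varphi_t\in V(\sigma,t)$ and $f_s\in V(\tau,s)$, the functions
\[
\cZ(s,t)=\cL(W_{\varphi_t},f_s,\phi),\qquad \cZ'(s,t)=\cL(W_{f_s},\varphi_t,\phi)
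\]
continue meromorphically to $\mathbb C^2$, and
\[
\cZ'(s,t)=C\,\omega_\sigma(-1)^b\,\gamma(s-t+\tfrac12,\sigma^*\times\tau\Upsilon^{-1},\psi)\,\cZ(s,t).
\]
The constant $C\ne0$ depends only on $a,b,\psi,\Upsilon$ and the measures.
\end{proposition}

\begin{proof}
Put $z=s-t+\frac12$, $\rho=\sigma^*\Upsilon^{-1}$ and $L(z)=L(z,\rho\times\tau)$. For $u\in U_b$ and $\kappa\in K_a$ consider the triple
\[
\mathbf v(u,\kappa)=\Big(h\mapsto\varphi_t(\kappa,h^*)\Upsilon^{-1}(\det h),\quad f_s(\eta_bu\kappa,\cdot),\quad\omega(u\kappa)\phi\Big).
\]
It lies in $\cW(\rho,\psi^{-1})\times\cW(\tau,\psi)\times\mathcal S(E^a)$.

\smallskip
\emph{Step 1: unfolding.} We claim that
\begin{align}
\cZ&=C_1\,\omega_\sigma(-1)\int_{K_a}\int_{U_b}B_z(\mathbf v(u,\kappa))\,du\,d\kappa,\label{Z1}\\
\cZ'&=\int_{K_a}\int_{U_b}B'_z(\mathbf v(u,\kappa))\,du\,d\kappa,\label{Z2}
\end{align}
each wherever its right side converges absolutely as a multiple integral and $\re s$, $\re t$ are large. Here $C_1$ is a constant of the same kind as $C$.

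For \eqref{Z1}, insert the Jacquet integral of $\varphi_t$ in \eqref{L1}, combine it with the integral over $g$, and replace $g$ by $\eta_ag$. Since $\eta_a^2=-1$,
\[
\cZ=\omega_\sigma(-1)\int_{m(Z_a)\backslash G_a}\varphi_t(g)\int_{U'}f_s(\eta_bug)\,\omega(\eta_aug)\phi(e)\,du\,dg .
\]
Write $g=u_0\,m(h^*)\kappa$ with $u_0\in U_a$, so that $dg=|\det h|^a\,du_0\,dh\,d\kappa$. Merge $U'$ and $U_a$ into $U_b$, and move $m(h^*)$ to the left of $u$, which has Jacobian $|\det h|^{-b}$. The three functions become
\begin{gather*}
|\det h|^{-t-(a-1)/2}\varphi_t(\kappa,h^*),\qquad
|\det h|^{s+(b-1)/2}f_s(\eta_bu\kappa,\diag(h,I_k)),\\
\Upsilon^{-1}(\det h)\,|\det h|^{1/2}\,\omega(\eta_au\kappa)\phi(eh).
\end{gather*}
The exponents of $|\det h|$ add up to $z-k/2$, which proves \eqref{Z1}.

For \eqref{Z2}, move $m(p)$ to the left in the Jacquet integral of $f_s$. By \eqref{key},
\[
W_{f_s}(m(p)\kappa)\,\omega(\kappa)\phi(\xi)=|\det h|^{(b+1)/2-s}\int_{U_b}f_s(\eta_bu\kappa,p^*)\,\omega(u\kappa)\phi(\xi)\,du .
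\]
Insert this in \eqref{L2}, with $\varphi_t$ as the section. The exponent of $|\det h|$ becomes $1-z-k/2$, which proves \eqref{Z2}.

By \eqref{jpss}, the integrands in \eqref{Z1} and \eqref{Z2} differ by the required factor. The rest of the proof connects their domains of convergence.

\smallskip
\emph{Step 2: a half-strip.} By \eqref{iwa} and \eqref{maj}, for $\re s\ge0$ and every $R$,
\[
f_s(\eta_bu\kappa,g)\ll\|u\|^{A_R-\re s}\,\Xi_{A,R}(g)\qquad(g\in\GL_b(E)),
\]
where $A$ and $A_R$ are independent of $s$, and $A$ is independent of $R$. The operator $\omega(u)$ is multiplication by a quadratic phase. So $\omega(u\kappa)\phi(y)$ and its Fourier transform are $\ll\|u\|^{A_R}\|y\|^{-R}$.

Regard $z$ for a moment as an independent variable. Apply Lemma~\ref{est}(i) to $B'_z$, and the same lemma with $k=0$ to $B_z$. We obtain $T$ and $A'$, independent of $s$ and $t$, such that the integrals
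\[
B_z(\mathbf v(u,\kappa))\ \text{ for }T\le\re z\le T+1,\qquad
B'_z(\mathbf v(u,\kappa))\ \text{ for }T\le-\re z\le T+1
\]
are $\ll\|u\|^{A'-\re s}$, even with absolute values inside. The bound is locally uniform in $s$ and $t$.

We may assume that $L(z)$ has no pole on the line $\re z=-T-1$. Choose a polynomial $P$ in $z$, or in $q^{-z}$, such that $PL$ has no zeros or poles in $|\re z|\le T+1$. The function $e^{z^2}P\,B_z(\mathbf v(u,\kappa))$ is holomorphic in this strip and tends to $0$ at infinity. On both edges it is $\ll\|u\|^{A'-\re s}$. On the left edge this follows from \eqref{jpss}, since $\gamma^{-1}$ grows at most polynomially there. By the maximum principle, the same bound holds throughout the strip.

Return to $z=s-t+\frac12$. For large $T'$ we conclude that
\[
\Lambda(s,t)=\int_{K_a}\int_{U_b}\frac{B_z(\mathbf v(u,\kappa))}{L(z)}\,du\,d\kappa
\]
is holomorphic on the tube $\Omega=\{|\re z|<T+1,\ \re s>T'\}$. Moreover \eqref{Z1} holds on $\Omega_+=\Omega\cap\{\re z>T\}$, and \eqref{Z2} holds on $\Omega_-=\Omega\cap\{\re z<-T\}$. Thus
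\begin{equation}\label{three}
\Lambda=\frac{\omega_\sigma(-1)\,\cZ}{C_1L(z)}\ \text{ on }\Omega_+,\qquad
\Lambda=\frac{\omega_\rho(-1)^{b-1}\,\cZ'}{\gamma(z,\rho\times\tau,\psi)L(z)}\ \text{ on }\Omega_- .
\end{equation}
The reciprocals of both denominators are entire.

\smallskip
\emph{Step 3: continuation.} By (W2) and Corollary~\ref{conv}, the integral $\cZ$ converges locally uniformly on a tube $\re s>\nu(\re t)$, with $\nu$ continuous. It also does so on $\Omega_+$. Both estimates use $f_s$ only through \eqref{maj}, and $H^x\le H^{x_1}+H^{x_2}$ for $x_1\le x\le x_2$. So convergence persists when we increase $\re s$ from a point of $\Omega_+$. Hence $\cZ$ is holomorphic on a connected tube containing $\Omega_+$ and $\{\re s>\nu(\re t)\}$. In the same way, after enlarging $\nu$, the function $\cZ'$ is holomorphic on a connected tube containing $\Omega_-$ and $\{\re t>\nu(\re s)\}$.

By \eqref{three} and (T), $\cZ/L(z)$ extends to a convex tube containing both of these tubes, and the stated identity holds there. It remains to continue $\cZ$ to $\mathbb C^2$.

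Apply what we have just proved to $\sigma^*$ and the holomorphic section $\delta(t)M^*(\sigma,t)\varphi_t$ of $V(\sigma^*,1-t)$ given by (W3). Its Jacquet integral is $\delta(t)W_{\varphi_t}$. It follows that
\[
\frac{\delta(t)\,\cZ(s,t)}{L(z)\,L(s+t-\frac12,\sigma\times\tau\Upsilon^{-1})}
\]
extends holomorphically to each of two convex tubes. For any fixed $s$, the first contains the points with $\re t\gg0$ and the second those with $\re t\ll0$. The convex hull of their union is $\mathbb C^2$, so this function is entire by (T).
\end{proof}

\begin{corollary}\label{siegel}
Theorem~\ref{comp} holds if $\pi$ is a subquotient of $V(\sigma,\frac12)$ for an irreducible generic representation $\sigma$ of $\GL_\ell(E)$. In particular it holds for generic subquotients of principal series, and for all $\pi$ if $F$ is archimedean.
\end{corollary}

\begin{proof}
By (W1), $W=W_{\varphi_{1/2}}$ for a flat section $\varphi_t$. For all $\ell$ and $n$ we have
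\begin{equation}\label{both}
\cL(W_{f_s},\varphi_t,\phi)=C'\,\gamma(s-t+\tfrac12,\sigma^*\times\tau\Upsilon^{-1},\psi)\,\cL(W_{\varphi_t},f_s,\phi),
\end{equation}
where $C'\ne0$ depends on $\tau$ only through $\omega_\tau(-1)$. For $\ell\le n$ this is Proposition~\ref{recip}. For $\ell>n$ it is that proposition with $(\sigma,t)$ and $(\tau,s)$ interchanged, combined with \eqref{inv}.

Replace $(\tau,s,f_s)$ by $(\tau^*,1-s,M^*(\tau,s)f_s)$, as (W3) allows. The constant $C'$ does not change, and by \eqref{norm} neither does the left side of \eqref{both}. Hence
\[
\cL(W_{\varphi_t},M^*(\tau,s)f_s,\phi)=
\frac{\gamma(s-t+\frac12,\sigma^*\times\tau\Upsilon^{-1},\psi)}{\gamma(\frac32-s-t,\sigma^*\times\tau^*\Upsilon^{-1},\psi)}\,\cL(W_{\varphi_t},f_s,\phi).
\]
Each of the two integrals is holomorphic near a half-plane of the line $t=\frac12$, so we may restrict to that line. By \eqref{inv} and $\omega_\pi(-1)=\omega_\sigma(-1)$,
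\[
\Gamma(s,\pi\times\tau,\Upsilon,\psi)=\epsilon^{\ell n}\,\gamma(s,\sigma\times\tau\Upsilon^{-1},\psi)\,\gamma(s,\sigma^*\times\tau\Upsilon^{-1},\psi).
\]
By (Sh), this is $\gamma^{\Sh}(s,\pi\times\tau\Upsilon^{-1},\psi)$. The last assertion follows from induction in stages and the subquotient theorem.
\end{proof}

\section{Proof of Theorem~\ref{comp} in general}\label{s:general}

Let $F$ be non-archimedean. An irreducible generic representation $\pi$ is a subquotient of $\Ind(\rho)$ for a generic supercuspidal representation $\rho$ of a Levi subgroup. Let $\cX$ be the complex torus of unramified characters of that subgroup, and let $\pi_\chi$ be the generic subquotient of $\Ind(\rho\chi)$. We call $(\pi_\chi)_{\chi\in\cX}$ the \emph{family} of $\pi$. Define the family $(\tau_{\chi'})_{\chi'\in\cX'}$ of $\tau$ in the same way. The induced representations are irreducible on non-empty Zariski open sets \cite{Be}.

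\subsection{Reduction to a dense set}

\begin{lemma}\label{dense}
If \eqref{star} holds for $(\pi_\chi,\tau_{\chi'})$ for all $(\chi,\chi')$ in a Zariski dense subset of $\cX\times\cX'$, then it holds for $(\pi,\tau)$.
\end{lemma}

\begin{proof}
Put $\mathcal R=\mathbb C[\cX\times\cX']$, a unique factorization domain, and $X=q^{-s}$. Let $\mathcal O$ be the ring of fractions $P/Q$, with $P,Q\in\mathcal R[X]$, such that $Q$ has non-zero specialization at the base point $(1,1)$. It suffices to interpolate both sides of \eqref{star} by elements of $\mathcal O$, at the base point and on a non-empty Zariski open set. The two elements are then equal by hypothesis, and we specialize at $(1,1)$.

By (Sh), $\gamma^{\Sh}(s,\pi_\chi\times\tau_{\chi'}\Upsilon^{-1},\psi)$ is a product of fixed rational functions, each evaluated at a unit of $\mathcal R$ times a positive power of $X$. So it lies in $\mathcal O$. The signs in \eqref{star} are constant in the families.

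We may assume that $f_s$ is flat. By (W1), $W$ and $f_s$ come from vectors of the full induced representations. Keeping these vectors fixed in the compact pictures gives families $W_\chi$ and $f_{\chi',s}$ of fixed level, whose values are polynomial in $(\chi,\chi')$. By Corollary~\ref{conv}, $\cL(W_\chi,f_{\chi',s},\phi)$ is at every point the specialization of a single Laurent series $\mathcal F\in\mathcal R((X))$. We show that $\mathcal F=P/Q$ with $Q(0)\in\mathcal R^\times$, assuming as we may that $\mathcal F\in\mathcal R[[X]]$.

For an integer $j$, consider the condition that $Q\mathcal F$ be a polynomial of degree $\le j$ for some $Q\ne0$ of degree $\le j$. It is a rank condition on a linear system over $\mathcal R$, so it defines a closed subset of $\cX\times\cX'$. By (Z1), these countably many closed sets cover a non-empty Zariski open set. So one of them is the whole torus, and $Q\mathcal F=P$ for some coprime $P,Q\in\mathcal R[X]$.

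No prime of $\mathcal R$ divides $Q$, since it would also divide $P$. Choose $P_1,Q_1\in\mathcal R[X]$ with $P_1P+Q_1Q=r\in\mathcal R\smallsetminus\{0\}$. Then $Q\cdot(P_1\mathcal F+Q_1)=r$. Each prime factor of $r$ stays prime in $\mathcal R[[X]]$, so it divides $P_1\mathcal F+Q_1$. Cancelling these primes one at a time shows that $Q$ is a unit of $\mathcal R[[X]]$. Thus $\mathcal F\in\mathcal O$, with the correct specializations.

Finally, by (W3), $M(\tau_{\chi'},s)f_{\chi',s}$ is a finite combination of flat families for $\tau_{\chi'}^*$ with rational coefficients. These lie in $\mathcal O$, because the intertwining integral converges locally uniformly near $\chi'=1$ for $\re s\gg0$. The normalizing factor is $W_f(1)/W_{Mf}(1)$ for any flat family $f$. The denominator is non-zero at the base point for a suitable $f$, so this factor also lies in $\mathcal O$. Applying the preceding argument to $(\tau^*,1-s)$, we find that the left side of \eqref{star} lies in $\mathcal O$.
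\end{proof}

To pass to a number field we also need some freedom in $\Upsilon$ and $\psi$.

\begin{lemma}\label{change}
The validity of \eqref{star} is not affected by replacing
\begin{itemize}
\item[(a)] $(\tau,\Upsilon)$ by $(\tau\chi,\Upsilon\chi)$, where $\chi$ is trivial on $F^\times$;
\item[(b)] $\psi$ by $\psi_{\alpha^2}$, where $\alpha\in F^\times$ is a unit with $\omega_\tau(\alpha)=\Upsilon(\alpha)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (Sh), neither change alters the factor on the right of \eqref{star}.

(a) Write $\chi(x)=\chi_0(x/\bar x)$. Then $f_s(g)$ and $W_{f_s}(g)$ are multiplied by $\chi_0(\det g)$, and $\omega(g)$ by its inverse. So the integrals do not change.

(b) Let primes refer to $\psi_{\alpha^2}$. Put $y_j=\diag(\alpha^{2j-1},\dots,\alpha^3,\alpha)$ and $r=m(\diag(y_k,I_a))$, and note that $r$ commutes with $G_a$. The data for $\psi_{\alpha^2}$ are
\[
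W'(g)=W(m(y_\ell)g),\qquad f'_s(g)=f_s(m(y_n)g),\qquad\phi'(\xi)=\phi(\alpha\xi),
\]
and $\omega'(g)\phi'=(\omega(rgr^{-1})\phi)'$ for $g\in G_a\mathcal U$. Since $y_n^*=\alpha^{-2n}y_n$, the Jacquet integral of $f'_s$ is $W_{f_s}(m(y_n)\,\cdot\,)$. So $f_s\mapsto f_s'$ commutes with $M^*$.

For $\ell\ge n$, take $(\alpha^{2k}y_nh,\,y_kx)$ as new variables in \eqref{L2}. This gives $\cL'(W',f'_s,\phi')=\cL(W(\,\cdot\,r),f_s,\phi)$. For $\ell<n$ we have
\[
\eta_b\eta_a^{-1}\,r\,m(y_\ell)=m(\alpha^{-2k}y_n)\,\eta_b\eta_a^{-1}.
\]
In \eqref{L1}, take $m(y_\ell)g$ as the new variable and conjugate $\eta_au\eta_a^{-1}$ by $r\,m(y_\ell)$. This gives $\cL'(W',f'_s,\phi')=\cL(W,f_s(\,\cdot\,r),\phi)$. The same formulas hold for $\tau^*$.
\end{proof}

\subsection{Globalization}
Let $\bE/\bF$ be as in (Z2), and put $\mathbb A=\mathbb A_\bF$. Let $G$ be $\mathrm U_{2\ell}$ or $\mathrm{Res}_{\bE/\bF}\GL_n$. Write $N$ for its maximal unipotent subgroup and, in both cases, $\theta$ for the generic character of $N(\mathbb A)$.

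\begin{lemma}\label{glob}
Prescribe a family at each place of a finite set $S_0$ of finite places, at least one of them supercuspidal, and let $v_0\in S_0$. Consider the globally generic cuspidal representations $\Pi$ of $G(\mathbb A)$ such that $\Pi_v$ belongs to the prescribed family for $v\in S_0$, and is a subquotient of a principal series at all other finite places. Their components $\Pi_{v_0}$ are Zariski dense in the family at $v_0$.
\end{lemma}

\begin{proof}
Let $P\ne0$ be a regular function on the torus $\cX$ at $v_0$. We must find $\Pi$ with $\Pi_{v_0}=\pi_\chi$ and $P(\chi)\ne0$. The center of the Bernstein block is the ring of invariants of a finite group in $\mathbb C[\cX]$ \cite{Be}. So it contains a non-zero multiple $\zeta$ of $P$.

At the finite places outside $S_0$, prescribe the family of the unramified principal series. Let $\mathcal V_v$ be the component of the compactly induced representation $\mathrm{ind}_{N(\bF_v)}^{G(\bF_v)}\theta_v$ in the prescribed block. The unitary members of a family are Zariski dense. Each is a quotient of $\mathcal V_v$, by integration against the complex conjugates of its Whittaker functions. Hence $\mathcal V_v\ne0$ and $\zeta\mathcal V_{v_0}\ne0$.

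Choose $\Phi_v\in\mathcal V_v$ with $\Phi_v(1)=1$ and $\Phi_{v_0}\in\zeta\mathcal V_{v_0}$. For almost all $v$, take the spherical function supported on $N(\bF_v)G(\mathcal O_v)$. Choose a smooth $\theta_\infty$-equivariant function $\Phi_\infty$, compactly supported modulo $N(\bF_\infty)$, with $\Phi_\infty(1)=1$. Put $\Phi=\bigotimes\Phi_v$ and
\[
\mathcal P(g)=\sum_{g_0\in N(\bF)\backslash G(\bF)}\Phi(g_0g).
\]
Since $N(\bF)\backslash N(\mathbb A)$ is compact, the sum is locally finite and $\mathcal P$ has compact support on $G(\bF)\backslash G(\mathbb A)$. The finitely many $g_0$ that contribute to $\mathcal P(1)$ are distinct modulo $N(\bF_\infty)$. After shrinking the support of $\Phi_\infty$, we therefore have $\mathcal P(1)=1$.

At the supercuspidal place all proper Jacquet modules of $\mathcal V_v$ vanish, so $\mathcal P$ is cuspidal. For $\GL_n$, integrate $\mathcal P$ over the central subgroup $\mathbb R_{>0}$ against a unitary character for which the result is non-zero. In both cases we obtain a non-zero projection to an irreducible cuspidal representation $\Pi$.

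Unfolding the inner product with $\mathcal P$ shows that $\Pi$ is globally generic. The projection is $G(\bF_v)$-equivariant in $\Phi_v$. So each $\Pi_v$ lies in the prescribed block and, being generic, in the prescribed family. For the same reason, $\zeta$ does not annihilate $\Pi_{v_0}$.
\end{proof}

\subsection{End of the proof}
We first record the global functional equation. In the setting of (Z2), let $S$ be a large finite set of places. Take a factorizable section $f_{s,S}$ over $S$, and let $f_s^\circ$ denote the normalized spherical section outside $S$. Put
\begin{align*}
f_s&=L^S(2s,\Sigma,\mathrm{As})\,f_{s,S}\otimes f^\circ_s,\\
f'_{1-s}&=L^S(2-2s,\Sigma^*,\mathrm{As})\,(M^*f_{s,S})\otimes f^\circ_{1-s}.
\end{align*}
The global intertwining operator sends $f_s$ to a scalar multiple of $f'_{1-s}$. So $\mathcal E(f_s)$ is a scalar multiple of $\mathcal E(f'_{1-s})$. By the Casselman--Shalika formula and \eqref{norm}, both series have the Whittaker coefficient $W_{f_{s,S}}$ on $G_n(\bF_S)$. Hence they are equal, and (Z2) gives
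\begin{multline*}
L^S(s,\Pi\times\Sigma\Upsilon^{-1})\prod_{v\in S}\cL(W_v,f_{s,v},\phi_v)\\
=L^S(1-s,\Pi^\vee\times\Sigma^\vee\Upsilon)\prod_{v\in S}\cL(W_v,M^*f_{s,v},\phi_v).
\end{multline*}
Here we used $L^S(s,\Pi\times\Sigma^*\Upsilon^{-1})=L^S(s,\Pi^\vee\times\Sigma^\vee\Upsilon)$.

Compare this with property (8) of $\gamma^{\Sh}$. The central signs have product $1$, so the product over $v\in S$ of the identities \eqref{star} is true. By the non-vanishing in (Z1), \emph{if \eqref{star} holds at all places of $S$ but one, then it holds at that place too.}

Now let $\pi$ and $\tau$ be given over $E/F$. Choose $\bE/\bF$ with completion $E/F$ at a place $v_0$, and choose global characters $\Upsilon$ and $\psi$. Since $\bF^\times$ is dense in $F^\times$, we can arrange that $\psi_{v_0}$ differs from the given character as in Lemma~\ref{change}(b). By that lemma, we may assume that the given local characters are $\Upsilon_{v_0}$ and $\psi_{v_0}$. Lemma~\ref{glob}, with an auxiliary supercuspidal place, realizes a Zariski dense set of the $\tau_{\chi'}$ as components $\Sigma_{v_0}$.

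Suppose first that $\pi$ is supercuspidal. Apply Lemma~\ref{glob} to its family with $S_0=\{v_0\}$. For the resulting representations $\Pi$, Corollary~\ref{siegel} gives \eqref{star} at every $v\ne v_0$, whatever $\Sigma_v$ is. So \eqref{star} holds at $v_0$ for a Zariski dense set of pairs $(\chi,\chi')$. Lemma~\ref{dense} gives it for $(\pi,\tau)$.

For general $\pi$, take $S_0=\{v_0,v_1\}$, where $v_1$ splits in $\bE$ and carries any supercuspidal family of $\GL_{2\ell}(\bF_{v_1})$. We have just proved \eqref{star} at $v_1$, so the same argument applies. This proves Theorem~\ref{comp}.\qed

\subsection{Proof of uniqueness}\label{s:unique}
Consider any system of factors satisfying (1)--(8). By (2) and (6), it is determined whenever $\pi$ is a quotient of some $V(\sigma,\frac12)$. This covers archimedean $F$ and all generic subquotients of principal series.

Let $E$ be split. For generic representations $\sigma_1,\sigma_2$ of $\GL_\ell(F)$ in general position, the induced representation $\sigma_1\times\pi\times\sigma_2$ of $G_{2\ell}=\GL_{4\ell}(F)$ is irreducible. It is then isomorphic to $\pi\times(\sigma_1\times\sigma_2)$, which is induced from the Siegel parabolic subgroup. So its factor is determined, and by (2) so is that of $\pi$.

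Let $E$ be a non-archimedean field. By (2) we may assume that $\pi$ and $\tau$ are supercuspidal. Choose $\bE/\bF$ and $v_0$ as above. Two choices of $\Upsilon$ differ by a character of the compact group of elements of norm one in $E$. Such a character extends to an automorphic character of $\mathrm U_1(\mathbb A)$, so $\Upsilon$ has a global extension. By (5), we may assume that $\psi$ has one too. The family of $\pi$ consists of $\pi$ alone, and that of $\tau$ consists of the twists $\tau|\det|^{s_0}$. Globalize both by Lemma~\ref{glob} with $S_0=\{v_0\}$. The factors at $v\ne v_0$ are already determined, so (8) and (1) determine the factor of $\pi\times\tau$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
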